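\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\R{{\bf R}}
\def\E{{\bf E}}
\def\P{{\bf P}}
\def\EE{{\cal E}}
\def\FF{{\cal F}}
\def\JJ{{\cal J}}
\def\GG{{\cal G}}
\def\HH{{\cal H}}
\def\QQ{{\cal Q}}
\def\eps{\varepsilon}
\def\Cap{{\rm Cap}}
\def\diam{{\rm diam}\,}
\def\pf{\noindent{\bf Proof.} }
\def\qed{{\hfill $\Box$ \bigskip}}

\title{\Large\bf A Dini criterion for the comparability of Green functions and harmonic measures of jump processes on arbitrary open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X^0$ and $X^1$ be symmetric jump processes in $\R^d$, $d\ge2$, whose jump kernels $J_0$ and $J_1$ are measurable and comparable to $|x-y|^{-d-\alpha}$, where $0<\alpha<2$. We prove that if $J_1/J_0$ is Dini continuous at the diagonal, in a mean sense, then the two processes have comparable Green functions and comparable harmonic measures in every bounded open set. The constant depends on the set only through its diameter. The laws of the two processes may be mutually singular, and the proof replaces the conditional gauge theorem by an energy version of the 3G theorem.

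We also prove the converse for one-signed perturbations of L\'evy measures: Green functions, harmonic measures or mean exit times are comparable in all bounded open sets if and only if the Dini condition holds.

As applications, we treat mixed, tempered and relativistic stable processes, and identify the minimal Martin boundary of a Dini perturbation of the stable process in an arbitrary bounded open set.
\end{abstract}

\section{Introduction}

Much of the potential theory of a Markov process in an open set $D$ depends only on the order of magnitude of its Green function $G_D$. It is therefore a basic question which perturbations of the process preserve $G_D$ up to constants. For perturbations by a potential, the usual tool is the 3G theorem. A jump process can also be perturbed by multiplying its jump kernel by a factor $1+F(y,z)$. For the rotationally invariant $\alpha$-stable process, the quantity that has then been used is
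\begin{equation}\label{e:old}
\sup_{x,w\in D}\int_D\int_D\frac{G_D(x,y)G_D(z,w)}{G_D(x,w)}\,\frac{|F(y,z)|}{|y-z|^{d+\alpha}}\,dy\,dz .
\end{equation}
Kim and Lee \cite{KL} proved a generalized 3G theorem, which shows that (\ref{e:old}) is finite when $D$ is a bounded $\kappa$-fat open set and
\begin{equation}\label{e:beta}
|F(y,z)|\le c\,|y-z|^\beta\qquad\mbox{for some }\beta>\alpha .
\end{equation}
They deduced that the stable and the relativistic stable process have comparable Green functions in such sets, extending results of Ryznar \cite{R} and Chen and Song \cite{CS} for $C^{1,1}$ sets. Grzywny and Ryznar \cite{GR} obtained similar results for L\'evy processes in Lipschitz domains. They also compared mean exit times from arbitrary bounded open sets when the two L\'evy measures differ by a finite measure.

In all these works the perturbation adds or removes finitely many jumps in finite time. The method cannot go further, because (\ref{e:old}) is infinite for $F=|y-z|^\beta$ with $\beta\le\alpha$, even in a ball. For $\beta\le\alpha/2$ the laws of the two processes are mutually singular on every time interval, so there is no density to estimate (see \cite[Section 33]{Sa}, and \cite{SV} for related dichotomies).

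Stronger perturbations have been treated in smooth sets, where both Green functions can be estimated explicitly. See \cite{CKS,KK}, and the work of Kim and Weidner \cite{KW} on H\"older coefficients in $C^{1,\theta}$ domains. In rough sets one has the uniform boundary Harnack principle \cite{BKK1,BKK2,CC} and Green function estimates such as those of \cite{KSV}. These describe each process in terms of its own harmonic functions, and do not compare one process with another.

The purpose of this paper is to find the true threshold for comparability, with no assumption on the open set. Fix $d\ge2$, $\alpha\in(0,2)$ and $\Lambda\ge1$. Let $\JJ(\Lambda)$ be the class of symmetric Borel kernels $J$ on $\R^d\times\R^d$ such that
$$
\Lambda^{-1}|x-y|^{-d-\alpha}\le J(x,y)\le\Lambda|x-y|^{-d-\alpha}.
$$
Given $J_0,J_1\in\JJ(\Lambda)$, we mark the objects belonging to the corresponding processes by the indices $0$ and $1$. The exit time from $D$ is denoted by $\tau_D$.

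\begin{thm}[Comparison theorem]\label{t:main}
Let $J_0,J_1\in\JJ(\Lambda)$. Suppose that there are a function $a:\R^d\to[\Lambda^{-2},\Lambda^2]$ and a nondecreasing function $\omega\ge0$ with $\int_0^1\omega(r)r^{-1}dr<\infty$ such that, for all $y,y'\in\R^d$ and $r>0$,
\begin{equation}\label{e:D}
\frac1{|B(y,r)|}\int_{B(y,r)}\left|\frac{J_1(y,z)}{J_0(y,z)}-a(y)\right|dz\le\omega(r),\qquad |a(y)-a(y')|\le\omega(|y-y'|).
\end{equation}
Then there is $c=c(d,\alpha,\Lambda)$ such that the following hold for every $R>0$, with
$$
C_R:=\exp\left(c+c\int_0^R\frac{\omega(r)}r\,dr\right).
$$
\begin{description}
\item{(1)} For every open set $D$ and all $x,y\in D$ with $0<|x-y|\le R$,
$$
C_R^{-1}\,G^0_D(x,y)\le G^1_D(x,y)\le C_R\,G^0_D(x,y).
$$
\item{(2)} For every open set $D$ with $\diam D\le R$, every $x\in D$ and every Borel set $A\subset\R^d$,
$$
C_R^{-1}\,\P^0_x(X_{\tau_D}\in A)\le\P^1_x(X_{\tau_D}\in A)\le C_R\,\P^0_x(X_{\tau_D}\in A).
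$$
\end{description}
\end{thm}

In particular, $\beta>\alpha$ in (\ref{e:beta}) can be replaced by $\beta>0$, and $\kappa$-fatness can be dropped. Every kernel $k(x,y)|x-y|^{-d-\alpha}$ in $\JJ(\Lambda)$ with Dini continuous $k$ has the Green function of the fractional Laplacian, up to constants, in every bounded open set. Part (2) includes the part of the harmonic measure carried by $\partial D$, which is not given by a Poisson kernel. To our knowledge, (1) is new for Lipschitz domains already for the operator $\Delta^{\alpha/2}+\Delta^{\alpha'/2}$ with $\alpha/2\le\alpha'<\alpha$.

Theorem \ref{t:main} is a non-local counterpart of Ancona's Dini criterion for second order operators \cite{An}, and of the perturbation theorems for elliptic measure in \cite{FJK,Da}. Those results assume some regularity of the domain.

Our second theorem shows that (\ref{e:D}) is the right condition. We call $\nu$ a L\'evy density in $\JJ(\Lambda)$ if the kernel $\nu(y-x)$ belongs to $\JJ(\Lambda)$.

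\begin{thm}[Characterization]\label{t:iff}
Let $\nu_0\le\nu_1$ be L\'evy densities in $\JJ(\Lambda)$, and suppose that
$$
\bar F(r):=\frac1{|B(0,r)|}\int_{B(0,r)}\left(\frac{\nu_1(z)}{\nu_0(z)}-1\right)dz\ \longrightarrow\ 0\qquad\mbox{as }r\to0 .
$$
The following are equivalent. In (a)--(c) the constants may depend on $D$.
\begin{description}
\item{(a)} For every bounded open set $D$, the functions $G^0_D$ and $G^1_D$ are comparable.
\item{(b)} For every bounded open set $D$, the measures $\P^0_x(X_{\tau_D}\in\cdot)$ and $\P^1_x(X_{\tau_D}\in\cdot)$ are comparable, uniformly in $x\in D$.
\item{(c)} For every bounded open set $D$, the functions $\E^0_x\tau_D$ and $\E^1_x\tau_D$ are comparable on $D$.
\item{(d)} $\displaystyle\int_0^1\sup_{\rho\le r}\bar F(\rho)\,\frac{dr}r<\infty$.
\end{description}
\end{thm}

For example, if $\nu_1/\nu_0=1+(\log(e+1/|z|))^{-p}$ with $p>0$, then comparability holds in all bounded open sets exactly when $p>1$.

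To prove Theorem \ref{t:main}, we join $J_0$ to $J_1$ by a segment and differentiate along it, as Dahlberg \cite{Da} did for elliptic measure. Since both kernels are symmetric, the derivative involves the increments
$$
\big(G_D(x,y)-G_D(x,z)\big)\big(G_D(y,w)-G_D(z,w)\big)
$$
in place of the product in (\ref{e:old}). Our main estimate, Theorem \ref{t:energy}, says that after integration in $w$, the pairs $(y,z)$ at distance about $r$ from $x$ change the logarithm of the mean lifetime by $O(\omega(r))$, whatever the killing is. For the converse, we remove a cloud of tiny balls at every scale. Such a cloud acts as a potential proportional to its total capacity, as in the crushed ice problem \cite{RT,CM}. We show that any discrepancy between the capacities of the two processes accumulates from scale to scale.

Section 2 collects estimates for a single process. Theorem \ref{t:main} is proved in Section 3 and Theorem \ref{t:iff} in Section 4. Section 5 contains the applications.

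Throughout, $f\lesssim g$ and $f=O(g)$ mean $f\le cg$ and $|f|\le cg$ respectively, with $c=c(d,\alpha,\Lambda)$. We write $f\asymp g$ if $f\lesssim g\lesssim f$.

\section{Preliminary}

Let $J\in\JJ(\Lambda)$ and
$$
\EE(u,v):=\frac12\iint(u(y)-u(z))(v(y)-v(z))J(y,z)\,dy\,dz,\qquad u,v\in\FF:=H^{\alpha/2}(\R^d).
$$
By Chen and Kumagai \cite{CK1,CK2}, this Dirichlet form generates a conservative Feller process $X$ with a continuous transition density
\begin{equation}\label{e:hk}
p(t,x,y)\asymp\min\{t^{-d/\alpha},\,t|x-y|^{-d-\alpha}\}.
\end{equation}
With $\tau_U:=\inf\{t\ge0:X_t\notin U\}$ and $G:=G_{\R^d}$, one has
\begin{equation}\label{e:basic}
G(x,y)\asymp|x-y|^{\alpha-d},\qquad \P_x(\tau_{B(x,r)}\le t)\lesssim tr^{-\alpha},\qquad \E_x\tau_{B(x,r)}\asymp r^\alpha .
\end{equation}
In particular $G1_{B(z,r)}\lesssim r^\alpha$ on $\R^d$.

By a \emph{potential} we mean a bounded Borel function $V\ge0$. For open $U$, put
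$$
e_V(t):=\exp\Big(-\int_0^tV(X_s)ds\Big),\qquad G_{U,V}f(x):=\E_x\int_0^{\tau_U}e_V(t)f(X_t)\,dt .
$$
We omit $U$ if $U=\R^d$, and $V$ if $V=0$. The operator $G_{U,V}$ has a symmetric kernel $G_{U,V}(x,y)\le G(x,y)$, continuous off the diagonal of $U\times U$. Let $\FF_U$ be the closure of $C_c^\infty(U)$ in $\FF$. If $U$ and $f$ are bounded, then $u=G_{U,V}f$ is bounded, continuous in $U$, and is the unique element of $\FF_U$ with
\begin{equation}\label{e:weak}
\EE(u,\varphi)+\int Vu\varphi=\int f\varphi,\qquad\varphi\in\FF_U
\end{equation}
(see \cite{FOT}). The L\'evy system formula gives, for $u\ge0$ vanishing on $\overline U$,
\begin{equation}\label{e:levy}
\E_x[e_V(\tau_U)u(X_{\tau_U})]=\iint G_{U,V}(x,y)J(y,z)u(z)\,dz\,dy .
\end{equation}
The class $\JJ(\Lambda)$ is invariant under $J\mapsto r^{d+\alpha}J(x_0+r\,\cdot,x_0+r\,\cdot)$. No constant below depends on $V$, so we may translate and rescale freely.

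A Borel function $u\ge0$ on $\R^d$ is \emph{harmonic} in $U$ if $u(x)=\E_xu(X_{\tau_{U'}})<\infty$ for all open $U'\Subset U$ and $x\in U'$. The first two lemmas are versions of known results (see \cite{BL,CK1,DKP}).

\begin{lemma}\label{l:harnack}
There is $\gamma=\gamma(d,\alpha,\Lambda)\in(0,\min\{\alpha,1\})$ such that if $u\ge0$ is harmonic in $B(x_0,2r)$, then for $x,x'\in B(x_0,r)$,
$$
u(x)\asymp u(x_0),\qquad \int\frac{r^\alpha u(z)\,dz}{(r+|z-x_0|)^{d+\alpha}}\lesssim u(x_0),\qquad |u(x)-u(x')|\lesssim\Big(\frac{|x-x'|}r\Big)^\gamma u(x_0).
$$
\end{lemma}
\pf For bounded $u$, \cite{CK1} gives the Harnack inequality, and the H\"older estimate with $\|u\|_\infty$ in place of $u(x_0)$. Truncating the exterior data and chaining, we get $u\asymp u(x_0)$ on $U':=B(x_0,7r/4)$ in general. Together with (\ref{e:levy}) this gives the second estimate.

On $U:=B(x_0,3r/2)$ we have $u=\E_\cdot[(u1_{U'})(X_{\tau_U})]+G_Uf$, where $f(y):=\int_{\R^d\setminus U'}u(z)J(y,z)dz\lesssim r^{-\alpha}u(x_0)$. The first term is a harmonic function bounded by $cu(x_0)$. For the second, let $|x-x'|<r/4$ and $\rho:=(r|x-x'|)^{1/2}$. Then $G_Uf$ is the sum of $G_{B(x,\rho)}f=O((\rho/r)^\alpha u(x_0))$ and a function bounded by $cu(x_0)$ that is harmonic in $B(x,\rho)$. The H\"older estimate for bounded functions now gives the third estimate, with a smaller exponent. \qed

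\begin{lemma}\label{l:local}
Let $U$ be bounded and open, let $f\ge0$ be bounded, and let $u=G_{U,V}f$. For any ball $B(x_0,r)$ put
$$
N:=r^\alpha\int\frac{u(z)\,dz}{(r+|z-x_0|)^{d+\alpha}}+r^\alpha\sup_{B(x_0,2r)}f ,
$$
and let $\eta$ be a $(4/r)$-Lipschitz function with $1_{B(x_0,r)}\le\eta\le1_{B(x_0,5r/4)}$. Then
$$
\sup_{B(x_0,3r/2)}u\lesssim N,\qquad \EE(\eta u,\eta u)+\int V\eta^2u^2\lesssim r^{d-\alpha}N^2 .
$$
\end{lemma}
\pf Let $x_0=0$ and $r=1$. For $x\in B(0,2)$ and $\delta\in(0,1)$, put $\rho:=(2-|x|)/4$, $t:=\delta\rho^\alpha$ and $\tau:=\tau_{B(x,\rho)}$. By the strong Markov property,
$$
u(x)\le t\sup_{B(0,2)}f+\E_x[u(X_t);t<\tau]+\E_x[u(X_\tau);\tau\le t].
$$
We bound the second term by (\ref{e:hk}). In the third, we use (\ref{e:basic}) if $X_\tau\in B(x,2\rho)$, and the L\'evy system otherwise. Since $|z-x|\gtrsim\rho(1+|z|)$ for $z\notin B(x,2\rho)$, we obtain
$$
u(x)\le c_1\delta\sup_{B(x,2\rho)}u+c(\delta)\rho^{-d}N .
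$$
Hence the finite number $S:=\sup_{B(0,2)}(2-|x|)^du(x)$ satisfies $S\le c_12^d\delta S+4^dc(\delta)N$. A small $\delta$ gives the first estimate.

Taking $\varphi=\eta^2u$ in (\ref{e:weak}) yields
$$
\EE(\eta u,\eta u)+\int V\eta^2u^2=\int f\eta^2u+\frac12\iint u(y)u(z)(\eta(y)-\eta(z))^2J(y,z)\,dy\,dz .
$$
By symmetry, it suffices to bound the last integral over $|y|<5/4$. The part with $|z|<3/2$ is $O(N^2)$ by the first estimate. The rest is $O(N^2)$ by the first estimate and the definition of $N$. \qed

The next lemma is the key step in the uniform boundary Harnack principle \cite{BKK1,BKK2,CC}. We need it uniformly in $V$, and give a short proof by duality.

\begin{lemma}\label{l:exit}
Let $B=B(x_0,r)$ and $s=G_{B,V}1$. For $x\in B(x_0,r/4)$ and Borel $u\ge0$, we have $\E_xe_V(\tau_B)\lesssim r^{-\alpha}s(x)$ and
\begin{equation}\label{e:exit}
\int_{|z-x_0|>r}\frac{u(z)\,dz}{|z-x_0|^{d+\alpha}}\lesssim\frac{\E_x[e_V(\tau_B)u(X_{\tau_B})]}{s(x)}\lesssim r^{-\alpha}\sup_{B(x_0,2r)}u+\int_{|z-x_0|\ge2r}\frac{u(z)\,dz}{|z-x_0|^{d+\alpha}} .
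\end{equation}
\end{lemma}
\pf The first assertion and (\ref{e:levy}) imply (\ref{e:exit}). To prove the first assertion, let $B=B(0,1)$ and $h(x):=\E_xe_V(\tau_B)=1-G_{B,V}V(x)$. Let $\mu\ge0$ be a bounded function vanishing outside $B(0,1/4)$, and put $g:=G_{B,V}\mu$. Fix a Lipschitz function $\varphi$ with $1_{B(0,1/2)}\le\varphi\le1_{B(0,3/4)}$. By symmetry and (\ref{e:weak}),
$$
\int\mu h=\int\mu\varphi-\int Vg=\EE(g,\varphi)-\int Vg(1-\varphi)\le\EE(g,\varphi).
$$
The pairs with $|y-z|\ge1/32$ contribute $O(\int g)$ to $\EE(g,\varphi)$. Any other pair with $\varphi(y)\ne\varphi(z)$ lies in one of a fixed finite family of balls $B(x_j,1/16)$ with $|x_j|\ge7/16$. Since $\mu=0$ on $B(x_j,1/8)$, Lemma \ref{l:local} applies to $g$ on these balls with $N\lesssim\int g$. By the Cauchy--Schwarz inequality, these pairs also contribute $O(\int g)$.

Thus $\int\mu h\lesssim\int g=\int\mu s$. As $\mu$ is arbitrary and $h,s$ are continuous in $B$, we get $h\lesssim s$ on $B(0,1/4)$. \qed

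We write $s_r(x):=G_{B(x,r),V}1(x)$. The following consequence reduces Green functions to mean lifetimes, in the spirit of the approximate factorization of \cite{BKK1}.

\begin{lemma}\label{l:factor}
If $x\neq y$ and $r=|x-y|/5$, then $G_V(x,y)\asymp r^{-d-\alpha}s_r(x)s_r(y)$.
\end{lemma}
\pf For $|z-y|\ge3r$, the function $G_V(\cdot,z)$ has the $e_V$-weighted mean value property for $B(y,r)$. So (\ref{e:exit}) and (\ref{e:basic}) give
$$
G_V(z,y)\lesssim r^{-d}s_r(y),\qquad|z-y|\ge3r .
$$
By the strong Markov property and Lemma \ref{l:exit},
$$
\int_{B(y,3r)}G_V(z,y)\,dz\le s_r(y)+cr^\alpha\,\E_ye_V(\tau_{B(y,r)})\lesssim s_r(y).
$$
Now apply (\ref{e:exit}) to $u=G_V(\cdot,y)$ and the ball $B(x,r)$. The last two estimates give the upper bound. The lower bound follows from $\int_{B(y,r)}G_V(z,y)dz\ge s_r(y)$. \qed

\section{The 3G theorem in energy form and the comparison theorem}

We begin with a lemma that turns smallness of a kernel in the mean into smallness of its energy.

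\begin{lemma}\label{l:schur}
Let $H\ge0$ be a symmetric Borel kernel and $\Omega\subset\R^d$ a Borel set. Suppose that $\int_{B(y,\rho)}H(y,z)|y-z|^{d+\alpha}dz\le\theta\rho^d$ for all $y\in\Omega$ and $\rho\le r$. Then
$$
\iint_{y,z\in\Omega,\ |y-z|<r}(u(y)-u(z))^2H(y,z)\,dy\,dz\lesssim\theta\,\EE(u,u),\qquad u\in\FF .
$$
\end{lemma}
\pf Put $I_\rho(y):=\int_{B(y,\rho)}(u(y)-u(w))^2dw$. If $|y-z|<\rho$, then averaging over $w\in B((y+z)/2,\rho/2)$ gives $(u(y)-u(z))^2\lesssim\rho^{-d}(I_\rho(y)+I_\rho(z))$. So the pairs with $\rho/2\le|y-z|<\rho$ contribute at most $c\,\theta\rho^{-d-\alpha}\int I_\rho(y)dy$. Sum over $\rho=2^{-j}r$, $j\ge0$. The sum of $\rho^{-d-\alpha}$ over those $\rho$ that exceed $|y-w|$ is $O(|y-w|^{-d-\alpha})$, and the lemma follows. \qed

In the next two results $B=B(0,1)$, and $\eps\in(0,1/4]$ satisfies $\eps^\alpha\|V\|_\infty\le1$. We put
\begin{equation}\label{e:setup}
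\mu:=\frac{1_{B(0,\eps)}}{|B(0,\eps)|},\qquad g:=G_{B,V}\mu,\qquad s:=G_{B,V}1,\qquad\Phi:=\int g=\int\mu s .
\end{equation}
Thus $g$ is the Green function with its pole spread over $B(0,\eps)$. The sizes of $g$ and $s$ at scale $r$ are measured by
$$
M(r):=\int\frac{g(z)\,dz}{(1+|z|/r)^{d+\alpha}},\qquad T(r):=1+\int_{|z|>r}\frac{s(z)\,dz}{|z|^{d+\alpha}} .
$$

\begin{lemma}\label{l:MT}
(1) $\sup_{B(0,r)}s\lesssim r^\alpha T(r)$ for all $r>0$.

(2) $M(r)T(r)\lesssim\Phi$ for all $r\ge\eps$.

(3) $M(\eps)\gtrsim\eps^\alpha$.
\end{lemma}
\pf (1) Let $S:=\sup_{B(0,R)}s$ and $\delta\in(0,1)$. Lemma \ref{l:local} gives $S\le cR^\alpha T(\delta R)+c\delta^dS$. Fix $\delta$ so that $c\delta^d\le1/2$, and take $R=r/\delta$.

(2) It follows from (1) that
\begin{equation}\label{e:Tdoub}
T(r)\le T(R)+cr^{-\alpha}\sup_{B(0,R)}s\lesssim(R/r)^\alpha\,T(R),\qquad r\le R .
\end{equation}
Let $m(r):=\int_{B(0,r)}g=\int\mu\,G_{B,V}1_{B(0,r)}$. We claim that
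\begin{equation}\label{e:mT}
m(r)T(r)\lesssim\Phi,\qquad r\ge\eps .
\end{equation}
For $r\ge1/4$ this is clear, as $T(r)\lesssim1$. For $r<1/4$, let $B':=B(0,4r)$, $s':=G_{B',V}1$ and $x\in B(0,r)$. By the strong Markov property, Lemma \ref{l:exit} and (\ref{e:Tdoub}),
\begin{align*}
G_{B,V}1_{B(0,r)}(x)&\le s'(x)+cr^\alpha\,\E_xe_V(\tau_{B'})\lesssim s'(x),\\
s(x)&=s'(x)+\E_x[e_V(\tau_{B'})s(X_{\tau_{B'}})]\gtrsim s'(x)T(4r)\gtrsim s'(x)T(r).
\end{align*}
So $T(r)G_{B,V}1_{B(0,r)}\lesssim s$ on $B(0,r)$, and integration against $\mu$ proves (\ref{e:mT}). Using (\ref{e:Tdoub}) again,
$$
M(r)T(r)\lesssim\sum_{j\ge0}2^{-j(d+\alpha)}m(2^jr)\,2^{j\alpha}T(2^jr)\lesssim\Phi .
$$

(3) For $x\in B(0,\eps)$ we have $G_{B,V}1_{B(0,2\eps)}(x)\ge e^{-1}\E_x\min\{\tau_{B(x,\eps)},\eps^\alpha\}\gtrsim\eps^\alpha$ by (\ref{e:basic}). Hence $M(\eps)\gtrsim m(2\eps)\gtrsim\eps^\alpha$. \qed

\begin{thm}[The 3G theorem in energy form]\label{t:energy}
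Let $\omega\ge0$ be nondecreasing, and let $H$ be a symmetric Borel kernel with $0\le H(y,z)\le\Lambda|y-z|^{-d-\alpha}$. Suppose that
\begin{equation}\label{e:H}
\int_{B(y,\rho)}H(y,z)|y-z|^{d+\alpha}dz\le\omega(r)\rho^d\qquad\mbox{whenever }|y|<r,\ \rho\le r .
\end{equation}
Then, with the notation (\ref{e:setup}),
$$
\iint|g(y)-g(z)|\,|s(y)-s(z)|\,H(y,z)\,dy\,dz+\int\omega(|y|)\,Vgs\,dy\ \lesssim\ \Phi\left(1+\int_0^{16}\frac{\omega(r)}r\,dr\right).
$$
\end{thm}
\pf Let $r_k:=2^{k+2}\eps$, and let $n$ be the first index with $r_n\ge2$, so that $r_n<4$. Put $A_0:=B(0,r_0)$ and $A_k:=B(0,r_k)\setminus B(0,r_{k-1})$ for $1\le k\le n$. By symmetry we consider only pairs with $|y|\le|z|$.

If $|z|\ge r_n$, then $g(z)=s(z)=0$ and only $y\in B$ matters. These pairs contribute $O(\int gs)=O(\Phi)$. Now fix $k\le n$ and consider the pairs with $z\in A_k$.

\smallskip
\emph{Pairs with $|y-z|\ge r_k/16$.} By (\ref{e:H}), for each $y\in B(0,r_k)$,
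$$
\int_{|z|<r_k,\ |y-z|\ge r_k/16}H(y,z)\,dz\lesssim\omega(2r_k)\,r_k^{-\alpha}.
$$
We use $|g(y)-g(z)|\le g(y)+g(z)$, the symmetry of $H$, and $|s(y)-s(z)|\lesssim r_k^\alpha T(r_k)$, which follows from Lemma \ref{l:MT}(1). The contribution is $O(\omega(2r_k)M(r_k)T(r_k))$.

\smallskip
\emph{Pairs with $|y-z|<r_k/16$.} Cover $A_k$ by $O(1)$ balls $B(x_j,r_k/16)$ with $x_j\in A_k$. Each of these pairs lies in one of the balls $B_j:=B(x_j,r_k/8)\subset B(0,2r_k)$. Apply Lemma \ref{l:local} on $B_j$ to $g$ and to $s$, with a cut-off function $\eta_j$. The corresponding numbers $N$ satisfy
$$
N_g\lesssim r_k^{-d}M(r_k),\qquad N_s\lesssim r_k^\alpha T(r_k).
$$
Indeed, for $k\ge1$ the function $\mu$ vanishes on $B(x_j,r_k/4)$, while for $k=0$ we have $r_0^\alpha\sup\mu\lesssim r_0^{-d}M(r_0)$ by Lemma \ref{l:MT}(3). The bound on $N_s$ follows from Lemma \ref{l:MT}(1).

On $B_j$ we have $\eta_jg=g$ and $\eta_js=s$. By the Cauchy--Schwarz inequality, Lemma \ref{l:schur} and Lemma \ref{l:local}, the pairs in $B_j\times B_j$ contribute at most
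$$
c\,\omega(2r_k)\,\EE(\eta_jg,\eta_jg)^{1/2}\EE(\eta_js,\eta_js)^{1/2}\lesssim\omega(2r_k)\,r_k^{d-\alpha}N_gN_s\lesssim\omega(2r_k)M(r_k)T(r_k).
$$
In the same way $\int_{B_j}Vgs\lesssim r_k^{d-\alpha}N_gN_s$, so $\int_{A_k}\omega(|y|)Vgs\,dy$ obeys the same bound.

\smallskip
By Lemma \ref{l:MT}(2), the total contribution of $A_k$ is $O(\omega(2r_k)\Phi)$. Finally, $\sum_{k\le n}\omega(2r_k)\lesssim\int_0^{16}\omega(r)r^{-1}dr$. \qed

For the rest of this section we assume the hypotheses of Theorem \ref{t:main}. The left-hand sides in (\ref{e:D}) never exceed $\Lambda^2$, so we may assume that $\omega\le\Lambda^2$. Replacing $R$ by a fixed multiple of $R$ then changes $\log C_R$ by $O(1)$.

\begin{prop}\label{p:schr}
For every potential $V$ and all $x\ne y$,
$$
\left|\log\frac{G^1_{aV}(x,y)}{G^0_V(x,y)}\right|\lesssim1+\int_0^{|x-y|}\frac{\omega(r)}r\,dr .
$$
\end{prop}
\pf By Lemma \ref{l:factor}, it suffices to compare the lifetimes $s_r$ for $(J_0,V)$ and $(J_1,aV)$ at a single point. After translating and rescaling, we have to show that
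\begin{equation}\label{e:goal}
\left|\log\frac{G^1_{B,aV}1(0)}{G^0_{B,V}1(0)}\right|\lesssim I:=1+\int_0^1\frac{\omega(r)}r\,dr,\qquad B=B(0,1).
\end{equation}
Dividing both $J_1$ and $aV$ by the number $a(0)$ multiplies the numerator by $a(0)\asymp1$. So for $t\in[0,1]$ we define
$$
\widetilde J_t:=(1-t)J_0+t\,\frac{J_1}{a(0)}\in\JJ(\Lambda^3),\qquad V_t:=(1-t)V+t\,\frac{aV}{a(0)} .
$$
By (\ref{e:D}), the kernel $H:=|\widetilde J_1-\widetilde J_0|$ satisfies (\ref{e:H}) with $c\,\omega$ in place of $\omega$. Also $|V_1-V_0|(y)\lesssim\omega(|y|)V_t(y)$ for all $t$.

Fix $\eps\le1/4$ with $\eps^\alpha\|V_t\|_\infty\le1$ for all $t$. Let $g_t$, $s_t$ and $\Phi(t)$ be given by (\ref{e:setup}) for $(\widetilde J_t,V_t)$, and let $\QQ_t$ be the bilinear form on the left of (\ref{e:weak}). The forms $\QQ_t$ depend affinely on $t$ and are uniformly equivalent inner products on $\FF_B$. Hence $t\mapsto s_t$ is continuous in $\FF_B$. By (\ref{e:weak}),
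$$
\Phi(t')-\Phi(t)=\QQ_t(g_t,s_{t'})-\QQ_{t'}(g_t,s_{t'})=-(t'-t)(\QQ_1-\QQ_0)(g_t,s_{t'}).
$$
Thus $\Phi'(t)=-(\QQ_1-\QQ_0)(g_t,s_t)$. Theorem \ref{t:energy}, applied to $(\widetilde J_t,V_t)$, gives $|\Phi'(t)|\lesssim I\,\Phi(t)$. Therefore $|\log(\Phi(1)/\Phi(0))|\lesssim I$. Letting $\eps\to0$ and using the continuity of the lifetimes at the origin, we obtain (\ref{e:goal}). \qed

\noindent{\bf Proof of Theorem \ref{t:main}.} Choose bounded open sets $D_n$ with $x\in D_1$, $\overline{D_n}\subset D_{n+1}$ and $\bigcup_nD_n=D$. Let $\sigma_n$ be the entrance time of the open set $O_n:=\R^d\setminus\overline{D_n}$. Then $\tau_{D_n}\le\sigma_n\le\tau_{D_{n+1}}$. By quasi-left continuity, $\sigma_n\uparrow\tau_D$ a.s., and $X_{\sigma_n}\to X_{\tau_D}$ a.s.\ if $D$ is bounded.

Put $V^0:=m1_{O_n}$ and $V^1:=aV^0$. By right continuity, the path spends positive time in $O_n$ during every interval $(\sigma_n,\sigma_n+\delta)$. So, as $m\to\infty$, we have $e_{V^i}(t)\to1_{\{t\le\sigma_n\}}$, and the measure $V^i(X_t)e_{V^i}(t)dt$ concentrates at $\sigma_n$ from the right. By dominated convergence, for $\varphi\in C_c(\R^d)$ and $i=0,1$,
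\begin{align}
\lim_{n\to\infty}\lim_{m\to\infty}\int G^i_{V^i}(x,y)\varphi(y)\,dy&=\int G^i_D(x,y)\varphi(y)\,dy,\label{e:lim1}\\
\lim_{n\to\infty}\lim_{m\to\infty}\int G^i_{V^i}(x,y)V^i(y)\varphi(y)\,dy&=\E^i_x\varphi(X_{\tau_D})\qquad\mbox{if $D$ is bounded}.\label{e:lim2}
\end{align}
Apply Proposition \ref{p:schr} and (\ref{e:lim1}) with $\varphi\ge0$ supported in $B(x,2R)$. This gives (1) for almost every $y$, and hence for every $y\neq x$ by continuity.

Since $V^1\asymp V^0$, Proposition \ref{p:schr} and (\ref{e:lim2}) give (2) for $A\subset B(x,2R)$. For $A\subset\R^d\setminus B(x,2R)$, (2) follows from (1) and (\ref{e:levy}). \qed

\section{Necessity of the Dini condition}

In this section all processes are L\'evy processes with densities in $\JJ(\Lambda)$. We recall some facts from \cite[Chapter 8]{Sa} and \cite{FOT}. By (\ref{e:hk}) and the zero-one law, every point of a closed ball is regular for the ball. A closed ball of radius $\rho$ carries an equilibrium measure, whose potential $e$ is the hitting probability of the ball. Its total mass is the capacity $\Cap(\rho)\asymp\rho^{d-\alpha}$, and
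\begin{equation}\label{e:cap}
\Cap(\rho)=\EE(e,e)=\min_u\EE(u,u),\qquad\frac1{\Cap(\rho)}=\min_\lambda\frac1{(2\pi)^d}\int\frac{|\hat\lambda(\xi)|^2}{\psi(\xi)}\,d\xi .
\end{equation}
Here $u$ ranges over the functions in the extended Dirichlet space with $u\ge1$ on the ball, $\lambda$ ranges over the probability measures on the ball, and $\psi$ is the characteristic exponent. For two processes we put
$$
\Theta(\rho):=\frac{\Cap_1(\rho)}{\Cap_0(\rho)}\in[\Lambda^{-2},\Lambda^2].
$$
The following necessary condition requires no assumption on the sign of $\nu_1-\nu_0$.

\begin{thm}\label{t:nec}
Suppose that for every bounded open set $D$ the functions $\E^0_x\tau_D$ and $\E^1_x\tau_D$ are comparable on $D$. Then $\Theta(0+)$ exists and
$$
\int_0^1\sup_{\rho\le r}|\Theta(\rho)-\Theta(0+)|\,\frac{dr}r<\infty .
$$
\end{thm}

We first study one process at one scale. Let $b:=10\sqrt d$ and
$$
Q:=[1,2]^d,\qquad A:=\{1/4<|z|<b\},\qquad A^*:=\{1/2\le|z|\le b/2\}.
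$$
Then $Q\subset A^*$, and $b^kQ$ does not meet $A$ for any integer $k\ne0$. An \emph{obstacle} is a finite union $K$ of closed balls with $0\notin K$. We write $p(K):=\P_0(X\mbox{ never hits }K)>0$.

Fix an obstacle $K$ disjoint from $A$, and put
$$
D:=\R^d\setminus K,\qquad q(x):=\P_x(\tau_D=\infty),\qquad g:=G_D(0,\cdot),\qquad q_*:=\inf_Qq,\qquad g_*:=\inf_Qg .
$$
Both $q$ and $g$ are harmonic in $A$. By Lemma \ref{l:harnack}, on $A^*$ they are comparable to $q_*$ and $g_*$, and they are $\gamma$-H\"older on $Q$ with constants $O(q_*)$ and $O(g_*)$.

\begin{lemma}\label{l:visit}
We have $q(0)=p(K)\asymp g_*q_*$. If $K\subset B(0,1/4)$, then also $p(K)\asymp\E_0\tau_{B(0,b)\setminus K}$.
\end{lemma}
\pf Let $\tau$ be the exit time from $B(0,1/2)\setminus K$, and let $\pi_0:=\P_0(X_\tau\in A^*)$. By (\ref{e:levy}), $\E_0\tau\lesssim\pi_0$. Using (\ref{e:levy}) again on $\{|X_\tau|>b/2\}$, we see that every $u\ge0$ vanishing on $K$ satisfies
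\begin{equation}\label{e:pi}
\pi_0\inf_{A^*}u\le\E_0u(X_\tau)\lesssim\pi_0\left(\sup_{A^*}u+\int\frac{u(z)\,dz}{(1+|z|)^{d+\alpha}}\right).
\end{equation}
With $u=q$, this and Lemma \ref{l:harnack} give $q(0)\asymp\pi_0q_*$.

Next take $u=G_D1_Q\lesssim1$. From $z\in A^*$, the process leaves $B(z,1/8)$ by a jump into $[5/4,7/4]^d$ with probability $\gtrsim1$. So $u\gtrsim1$ on $A^*$, and (\ref{e:pi}) gives $g_*\asymp u(0)=\E_0u(X_\tau)\asymp\pi_0$. This proves the first claim.

Let $K\subset B(0,1/4)$. From $Q$, the process jumps with probability $\gtrsim1$ to a distance from which it hits $B(0,1/4)$ with probability at most $1/2$. So $q_*\asymp1$ and $p(K)\asymp\pi_0$. The function $u(x):=\E_x\tau_{B(0,b)\setminus K}$ satisfies $u\lesssim1$ on $\R^d$ and $u\gtrsim1$ on $A^*$. By (\ref{e:pi}), $u(0)=\E_0\tau+\E_0u(X_\tau)\asymp\pi_0$. \qed

The next lemma says that a cloud of small balls in $Q$ affects the escape probability only through its total capacity. The error is relative, and is uniform in the other obstacles.

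\begin{lemma}\label{l:cloud}
There are $v_0,h_0>0$, depending only on $d,\alpha,\Lambda$, such that for every obstacle $K$ disjoint from $A$ there is a function $f_K$ on $[0,v_0]$ with the following properties.
\begin{description}
\item{(1)} $f_K(v)-f_K(v')\asymp v'-v$ for $0\le v<v'\le v_0$.
\item{(2)} Divide $Q$ into $m^d$ cubes $Q_j$ of side $h=1/m\le h_0$. Let $L$ be the union of the closed balls $B_j$ of radius $\rho\le h/4$ concentric with them. If $v:=m^d\,\Cap(\rho)\le v_0$, then
$$
\log p(K\cup L)=f_K(v)+O(h^\gamma).
$$
\end{description}
\end{lemma}
\pf (1) Let $\GG\varphi:=G_D(1_Q\varphi)$, so that $\|\GG\varphi\|_\infty\lesssim\sup_Q|\varphi|$. If $v_0$ is small and $v\le v_0$, the equation
$$
q_v=q-v\,\GG q_v
$$
has a unique bounded solution, given by a Neumann series, and $q_v\asymp q_*$ on $Q$. By Lemma \ref{l:visit}, $\GG q_v(0)\asymp g_*q_*\asymp q(0)$. So $q_v(0)\asymp q(0)$ if $v_0$ is small.

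For $v<v'$, the difference $\Delta:=q_v-q_{v'}$ solves $\Delta=\GG((v'-v)q_{v'}-v\Delta)$. Hence $\sup_Q|\Delta|\lesssim(v'-v)q_*$. Decreasing $v_0$ once more, we have $(v'-v)q_{v'}-v\Delta\asymp(v'-v)q_*$ on $Q$. Therefore $\Delta(0)\asymp(v'-v)q(0)$, and $f_K(v):=\log q_v(0)$ satisfies (1).

(2) By Lemma \ref{l:harnack} and (\ref{e:basic}), for $x,y,y'\in Q$ with $|y-y'|\le|x-y|/2$,
\begin{equation}\label{e:hold}
|G_D(x,y)-G_D(x,y')|\lesssim|y-y'|^\gamma|x-y|^{\alpha-d-\gamma}.
\end{equation}
As $\gamma<\alpha$ and $G_D$ is symmetric, it follows that $q_v$ is $\gamma$-H\"older on $Q$ with constant $O(q_*)$.

Let $\mu_j$ be the equilibrium measure of $B_j$, which has mass $vh^d$, and let $a_j$ be the mean of $q_v$ over $Q_j$. The measures $\lambda:=\sum_ja_j\mu_j$ and $\lambda':=v1_Qq_v\,dy$ give the same mass, $O(q_*h^d)$, to each $Q_j$. Define
$$
w:=q-G_D\lambda=q_v+G_D\lambda'-G_D\lambda .
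$$
By the H\"older continuity of $g$ and Lemma \ref{l:visit},
\begin{equation}\label{e:w0}
|w(0)-q_v(0)|=\left|\int g\,d(\lambda'-\lambda)\right|\lesssim h^\gamma g_*q_*\lesssim h^\gamma q(0).
\end{equation}

We now estimate $w(x)$ for $x\in B_j$. By (\ref{e:hold}), the cubes at distance at least $2\sqrt d\,h$ from $x$ contribute $O(h^\gamma q_*)$ in total to $G_D\lambda'(x)-G_D\lambda(x)$. There are $O(1)$ other cubes $Q_l$. Each contributes $O(h^\alpha q_*)$ to $G_D\lambda'(x)$. If $l\ne j$, it also contributes $O(h^\alpha q_*)$ to $G_D\lambda(x)$, because $B_l$ is at distance at least $h/2$ from $x$. Since $K$ is at distance $\gtrsim1$ from $Q$,
$$
G_D\mu_j(x)=G\mu_j(x)-\E_x[G\mu_j(X_{\tau_D});\tau_D<\infty]=1+O(h^d).
$$
Altogether,
\begin{equation}\label{e:wL}
w(x)=q_v(x)-a_j+O(h^\gamma q_*)=O(h^\gamma q(x)),\qquad x\in B_j .
\end{equation}

Let $\sigma$ be the hitting time of $L$. The measure $\lambda$ is carried by $L$, and all points of $L$ are regular for $L$. So the strong Markov property gives
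$$
G_D\lambda(0)=\E_0[G_D\lambda(X_\sigma);\sigma<\tau_D],\qquad q(0)=p(K\cup L)+\E_0[q(X_\sigma);\sigma<\tau_D].
$$
Subtracting and using (\ref{e:wL}), we get
$$
|w(0)-p(K\cup L)|\le\E_0[|w(X_\sigma)|;\sigma<\tau_D]\lesssim h^\gamma\,\E_0[q(X_\sigma);\sigma<\tau_D]\le h^\gamma q(0).
$$
With (\ref{e:w0}) this gives $p(K\cup L)=q_v(0)(1+O(h^\gamma))$, which implies (2) for small $h_0$. \qed

\noindent{\bf Proof of Theorem \ref{t:nec}.} \emph{Step 1: uniformity.} We claim that there are $R\in(0,1]$ and $C<\infty$ such that
\begin{equation}\label{e:unif}
|\log\E^1_0\tau_U-\log\E^0_0\tau_U|\le C\qquad\mbox{for all open $U$ with }0\in U\subset B(0,R).
\end{equation}
Otherwise there are open sets $U_n$ with $0\in U_n\subset B(0,8^{-n})$ for which the left-hand side exceeds $n$. Put $x_n:=(2^{-n},0,\dots,0)$ and $D:=\bigcup_{n\ge2}(x_n+U_n)$. For $l\ne n$, the distance from $x_n+U_n$ to $x_l+U_l$ is at least $2^{-l-2}$. By the strong Markov property, (\ref{e:levy}) and $\sup_x\E^i_x\tau_D\lesssim1$,
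$$
\E^i_0\tau_{U_n}\le\E^i_{x_n}\tau_D\lesssim\E^i_0\tau_{U_n}\Big(1+\sum_l8^{-ld}\,2^{l(d+\alpha)}\Big)\lesssim\E^i_0\tau_{U_n},\qquad i=0,1 .
$$
So the mean exit times from $D$ are not comparable, contrary to the hypothesis.

Let $r_k:=Rb^{-k}$. By (\ref{e:unif}) and Lemma \ref{l:visit}, used at scale $r_1$, there is $C'<\infty$ such that
\begin{equation}\label{e:pp}
|\log p_1(K)-\log p_0(K)|\le C'\qquad\mbox{for every obstacle }K\subset B(0,r_1/4).
\end{equation}

\emph{Step 2: the clouds.} Put $v_1:=\Lambda^{-2}v_0$. For $k\ge2$ and $0<\rho\le r_k^2$, let $m$ be the integer part of $(v_1r_k^{d-\alpha}/\Cap_0(\rho))^{1/d}$. Divide the cube $r_kQ\subset B(0,r_1/4)$ into $m^d$ equal cubes. Let $L_k(\rho)$ be the union of the closed balls of radius $\rho$ concentric with them.

Dilate space by $1/r_k$, which multiplies capacities by $r_k^{\alpha-d}$. There is $k_0\ge2$ such that for $k\ge k_0$,
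$$
h:=1/m\asymp(\rho/r_k)^{1-\alpha/d}\le r_k^{1-\alpha/d},\qquad h\le h_0,\qquad\rho/r_k\le h/4 .
$$
The parameter $v$ of Lemma \ref{l:cloud} is at most $v_0$ for both processes. It equals $v_1+O(h)$ for $X^0$, and $\Theta(\rho)v_1+O(h)$ for $X^1$.

Let $\delta_k:=r_k^{\gamma(1-\alpha/d)}$, let $K$ be an obstacle disjoint from $r_kA$, and let $\rho,\rho'\le r_k^2$ satisfy $\Theta(\rho)\le\Theta(\rho')$. Lemma \ref{l:cloud} gives, with constants $c_1,c_2>0$ depending only on $d,\alpha,\Lambda$,
\begin{align}
\log p_0(K\cup L_k(\rho))-\log p_0(K\cup L_k(\rho'))&\le c_2\delta_k,\label{e:sw0}\\
\log p_1(K\cup L_k(\rho))-\log p_1(K\cup L_k(\rho'))&\ge c_1(\Theta(\rho')-\Theta(\rho))-c_2\delta_k .\label{e:sw1}
\end{align}

\emph{Step 3: exchanging the clouds.} Let $\theta_k$ be the oscillation of $\Theta$ on $(0,r_k^2]$. Choose $\rho_k,\rho_k'\le r_k^2$ with $\Theta(\rho_k')-\Theta(\rho_k)\ge\theta_k/2$. Pass from $\bigcup_{k=k_0}^nL_k(\rho_k)$ to $\bigcup_{k=k_0}^nL_k(\rho_k')$ by exchanging one cloud at a time. When the $k$-th cloud is exchanged, all the others lie outside $r_kA$, so (\ref{e:sw0}) and (\ref{e:sw1}) apply. Summing, and using (\ref{e:pp}) for the first and the last obstacle, we obtain
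$$
\frac{c_1}2\sum_{k=k_0}^n\theta_k\le2C'+2c_2\sum_{k\ge k_0}\delta_k .
$$
The right-hand side is finite and independent of $n$, so $\sum_k\theta_k<\infty$. Since $(r_k^2)$ is a geometric sequence, the theorem follows. \qed

\noindent{\bf Proof of Theorem \ref{t:iff}.} Theorem \ref{t:main}, with $a=1$ and $\omega(r)=\sup_{\rho\le r}\bar F(\rho)$, shows that (d) implies (a) and (b). Integration shows that (a) implies (c). If $D\subset B(0,R)$, then $\P^i_x(|X_{\tau_D}|>2R)\asymp R^{-\alpha}\E^i_x\tau_D$ by (\ref{e:levy}), so (b) implies (c).

Assume (c). By Theorem \ref{t:nec}, it is enough to show that
\begin{equation}\label{e:two}
\Theta(0+)=1\qquad\mbox{and}\qquad\bar F(r)\lesssim\sup_{\rho\le r}(\Theta(\rho)-1).
\end{equation}
Since $\EE_1\ge\EE_0$, we have $\Theta\ge1$. A dyadic decomposition gives
$$
0\le\psi_1(\xi)-\psi_0(\xi)\lesssim|\xi|^\alpha\sum_{j\in{\bf Z}}\min\{2^{j(2-\alpha)},2^{-j\alpha}\}\,\bar F(2^j/|\xi|).
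$$
The sum tends to $0$ as $|\xi|\to\infty$, because $\bar F$ is bounded and $\bar F(0+)=0$. So, given $\eps>0$, there is $N$ with $\psi_1\le(1+\eps)\psi_0$ for $|\xi|>N$. The second formula in (\ref{e:cap}) yields
$$
\frac1{\Cap_0(\rho)}\le\frac{1+\eps}{\Cap_1(\rho)}+cN^{d-\alpha}.
$$
Multiplying by $\Cap_1(\rho)$ and letting $\rho\to0$, then $\eps\to0$, we get $\Theta(0+)=1$.

Let $e$ be the equilibrium potential of $\overline{B(0,\rho)}$ for $X^1$. By (\ref{e:basic}), there is $\ell=\ell(d,\alpha,\Lambda)\ge3$ such that $e\le1/2$ outside $B(0,(\ell-1)\rho)$. By the first formula in (\ref{e:cap}),
\begin{align*}
\Cap_1(\rho)-\Cap_0(\rho)&\ge\frac12\iint(e(x)-e(x+z))^2(\nu_1-\nu_0)(z)\,dx\,dz\\
&\ge\frac{|B(0,\rho)|}8\int_{|z|\ge\ell\rho}(\nu_1-\nu_0)(z)\,dz .
\end{align*}
Hence
$$
\int_{\ell\rho\le|z|<2\ell\rho}\left(\frac{\nu_1(z)}{\nu_0(z)}-1\right)dz\lesssim\rho^d(\Theta(\rho)-1).
$$
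Summing over $\rho=2^{-j}r/\ell$, $j\ge1$, proves the second part of (\ref{e:two}). \qed

\begin{remark}
{\rm The supremum in (d) cannot be omitted. Let $\nu_1/\nu_0-1$ equal $n^{-2}$ on the annulus $2^{-2^n}\le|z|<2^{1-2^n}$ for each $n\ge1$, and vanish elsewhere. Then $\int_0^1\bar F(r)r^{-1}dr<\infty$. But (d) fails, since $\sum_n2^nn^{-2}=\infty$. The supremum appears because a cloud at scale $r$ can be built from balls of a much smaller radius.}
\end{remark}

\begin{remark}
{\rm When $\nu_1-\nu_0$ changes sign, Theorem \ref{t:main} gives a sufficient condition and Theorem \ref{t:nec} a necessary one. We do not claim that they coincide, since rapid oscillations of $\nu_1/\nu_0$ may cancel in the capacity.}
\end{remark}

\section{Applications}

Let $\nu_\alpha$ be the L\'evy density of the rotationally invariant $\alpha$-stable process, and let $G^{(\alpha)}_D$ be its Green function. We first remove the restriction on large jumps.

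\begin{corollary}\label{c:levy}
Let $Y$ be a symmetric L\'evy process without Gaussian part. Suppose that on $B(0,2R)$ its L\'evy measure has a density $\nu$ comparable to $\nu_\alpha$, and that $|\nu(z)/\nu_\alpha(z)-1|\le\omega(|z|)$ there, where $\omega$ is nondecreasing and $\int_0^1\omega(r)r^{-1}dr<\infty$. Then there is $C=C(Y,R)$ such that
$$
C^{-1}G^{(\alpha)}_D\le G^Y_D\le C\,G^{(\alpha)}_D\qquad\mbox{for every open set $D$ with }\diam D\le R .
$$
\end{corollary}
\pf Let $\nu_1:=\nu$ on $B(0,R)$ and $\nu_1:=\delta\nu_\alpha$ elsewhere. Choose $\delta>0$ so that $\nu_1$ and the L\'evy measure of $Y$ give the same mass to $\{|z|\ge R\}$. A jump of size at least $R$ always leaves $D$. So $Y$ and the process with L\'evy density $\nu_1$ have the same law when killed on leaving $D$. Apply Theorem \ref{t:main} to $\nu_\alpha$ and $\nu_1$, with $a=1$. \qed

The corollary applies in every bounded open set to the following processes.
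\begin{itemize}
\item The relativistic stable process, with $\omega(r)=cr^2$.
\item The tempered stable process, $\nu(z)=e^{-\lambda|z|}\nu_\alpha(z)$, with $\omega(r)=\lambda r$. This violates (\ref{e:beta}) when $\alpha\ge1$.
\item The process generated by $\Delta^{\alpha/2}+\Delta^{\alpha'/2}$, $0<\alpha'<\alpha$, with $\omega(r)=cr^{\alpha-\alpha'}$. This always violates (\ref{e:beta}).
\end{itemize}
In particular, the generalized 3G inequality of \cite{KL} on bounded $\kappa$-fat open sets holds for all these processes, with the same exponent as for the stable process.

Finally we compare harmonic functions. Let $\HH_i(D)$ be the cone of nonnegative functions that are harmonic in $D$ for $X^i$ and vanish outside $D$. A nonzero $u\in\HH_i(D)$ is \emph{minimal} if every element of $\HH_i(D)$ below $u$ is a multiple of $u$. As a set, the minimal Martin boundary is the set of rays of minimal functions.

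\begin{corollary}\label{c:martin}
Assume the hypotheses of Theorem \ref{t:main}. Let $D$ be open with $\diam D\le R$, and put $C:=C_R$.
\begin{description}
\item{(1)} For every $u\ge0$ harmonic in $D$ for $X^1$, there is $v$ harmonic in $D$ for $X^0$ such that $v=u$ outside $D$ and $C^{-1}u\le v\le Cu$. The same holds with the two processes interchanged.
\item{(2)} This correspondence induces a bijection between the minimal Martin boundaries of $X^0$ and $X^1$ in $D$.
\item{(3)} If $X^0$ is the rotationally invariant stable process, then the minimal Martin boundary of $X^1$ in $D$ is identified with the set of $z\in\partial D$ such that
$$
\int_{D\cap B(z,1)}\E^0_x\tau_{D\cap B(z,1)}\,|x-z|^{-d-\alpha}\,dx=\infty .
$$
The minimal function attached to $z$ is comparable to the stable Martin kernel $M_D(\cdot,z)$.
\end{description}
\end{corollary}
\pf (1) Let $D_n$ exhaust $D$ as in Section 3, and put $v_n(x):=\E^0_xu(X_{\tau_{D_n}})$. By Theorem \ref{t:main}(2), $C^{-1}u\le v_n\le Cu$. By Lemma \ref{l:harnack}, a subsequence converges locally uniformly in $D$. Its limit $v$ is harmonic for $X^0$ by dominated convergence, because $\E^0_xu(X_{\tau_U})\le Cu(x)$ for $x\in U\Subset D$. The interchanged statement follows in the same way.

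(2) Let $u\in\HH_1(D)$ be minimal, and let $v$ be given by (1). Both are strictly positive in $D$ by Lemma \ref{l:harnack}. Let $v'\in\HH_0(D)$ with $v'\le v$, and put $v'':=v'-(\inf_Dv'/v)\,v\in\HH_0(D)$. By (1) there is $u''\in\HH_1(D)$ with $C^{-1}v''\le u''\le Cv''\le C^2u$. By minimality, $u''=tu$ for some $t\ge0$. Since $\inf_Dv''/v=0$, we have $t=0$, and so $v''=0$. Thus $v$ is minimal.

The same argument applies in the other direction. Comparable minimal functions of one process are proportional, so the two maps between rays are well defined and inverse to each other.

(3) By \cite[Theorems 2 and 3]{BKK1}, every element of $\HH_0(D)$ equals $\int M_D(\cdot,z)\lambda(dz)$ for a unique finite measure $\lambda$ on the set in (3), and each of these kernels belongs to $\HH_0(D)$. So they are exactly the minimal functions of $X^0$, up to constant factors. Now apply (2). \qed

\end{document}
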